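\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{Classification of finite Nichols algebras\\ in Verlinde categories of large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite Nichols algebras in pointed braided categories are classified by
arithmetic root systems. This paper extends the classification to the
Verlinde categories $\cC(\g,k)$, tensored with an arbitrary pointed braided
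fusion category, for every simple Lie algebra $\g$ and all sufficiently large
levels $k$. The main tool is an inequality for the Hilbert series of a finite
Nichols algebra which holds in every modular category. It is derived from an
effective form of Borel's theorem on linear relations between functions without
zeros.
\end{abstract}

\section{Introduction}

The lifting method of Andruskiewitsch and Schneider \cite{AS} reduces much of
the classification of pointed Hopf algebras to the question which Nichols
algebras are finite. For diagonal braidings this question was answered by
Heckenberger, in rank three in \cite{H3} and in general in \cite{H}.

The question makes sense in any braided fusion category \cite{Me}, and it is the
first step in Lentner's program of building tensor categories from their
semisimple part \cite[Problem 1]{Le}. The basic examples which do not come
from groups are the Verlinde categories $\cC(\g,k)$. Creutzig and Lentner
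\cite{CL} construct Hopf algebras in them by semisimplifying parabolic pieces of
quantum (super)groups. Li \cite{Li} develops reflections in braided monoidal
categories and shows that, in certain categories attached to $\mathfrak{sl}_2$,
an object with finite Nichols algebra has length at most one.

The main result of the present paper is Theorem \ref{t-main}. Let $\g$ be simple,
let $k$ be large, and let $\mathcal P$ be any pointed braided fusion category.
To an object $V$ of $\cC(\g,k)\boxtimes\mathcal P$ one attaches a generalized
Dynkin diagram, by adding to the diagram of $\g$ one vertex for each simple
summand of $V$. \emph{The Nichols algebra of $V$ is finite if and only if this
diagram defines a finite dimensional Nichols algebra of diagonal type.}
Thus the list in \cite{H} gives all finite Nichols algebras in these categories.
Those of simple objects are displayed in Table 1.

Without semisimplification, such a criterion goes back to Rosso \cite{Ro} and to
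Andruskiewitsch and Angiono \cite{AA}. In a Verlinde category, however, infinite
algebras can become finite, as the quantum symmetric algebras show, and the
kernel of the symmetrizer can grow \cite[Problem 4.12]{CL}. The comparison with
diagonal type is available only in low degrees, and reflections give no
information on a single simple object. One therefore needs an obstruction to
finiteness which is visible in low degrees.

Theorem \ref{t-ineq} provides such an obstruction in every modular category.
The inverse of the Hilbert series of a finite Nichols algebra yields a family of
functions without zeros and poles in the unit disc, and the twist forces many
linear relations between them. As in the theorems of Picard, Landau and Borel,
this bounds the coefficients of their logarithms. The application requires a
bound which is polynomial in the number of functions. It is proved in Theorem
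\ref{t-Borel} by combining the Wronskian method of Bloch and Cartan
\cite{La} with the integrality of the coefficients. For effective results
on hyperplanes in general position see \cite{CE}.

Section \ref{s-found} contains two lemmata on Hilbert series, and Section
\ref{s-ineq} the inequality. In Section \ref{s-sub} subsystems of possibly
infinite root systems are used to produce large root multiplicities. The
classification is proved in Section \ref{s-Ver}. The proof gives no explicit
bound for the level. Small levels and products of several Verlinde categories
are not treated.

The base field is $\CC$, except in Section \ref{s-sub}. Product, coproduct and
antipode are denoted by $\mu$, $\Delta$ and $\cS$. The set of primitive $n$-th
roots of unity is $R_n$. One writes $a\ll b$ for $a=O(b)$.

\section{Nichols algebras in ribbon categories}\label{s-found}

\subsection{Foundations}

Let $\cC$ be a semisimple ribbon category with braiding $c$ and twist $\theta$.
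Let $J$ be a finite set and $\xi$ a bicharacter on
$\ZZ^J=\bigoplus_j\ZZ\alpha_j$. Write $\cC_\xi$ for the category of
$\ZZ^J$-graded objects of $\cC$, with braiding multiplied by $\xi(\beta,\gamma)$
and twist multiplied by $\xi(\beta,\beta)$. Let $V=\bigoplus_jV_j$, where $V_j$ is
simple of degree $\alpha_j$. The component $\cB^n(V)$ of the Nichols algebra is
the image of the braided symmetrizer on $V^{\ot n}$. One calls $\cB(V)$
\emph{finite} if $\cB^n(V)=0$ for large $n$. Define series with coefficients in
the Grothendieck ring by
\[
H=\sum_n[\cB^n(V)]t^n,\qquad E=H^{-1}=\sum_nE_nt^n,\qquad
tH'/H=\sum_np_nt^n .
\]
For a simple object $Y$ of degree $\beta=\sum n_j\alpha_j$ put
\[
\tau(Y)=\xi(\beta,\beta)\,\theta_Y\prod_j
\bigl(\xi(\alpha_j,\alpha_j)\theta_{V_j}\bigr)^{-n_j}.
\]
Then $\tau_V=1$ and $\tau_{X\ot Y}=c_{Y,X}c_{X,Y}(\tau_X\ot\tau_Y)$ in $\cC_\xi$.
On $V^{\ot n}$ the map $\tau$ is the full twist. If $|J|=1$, then $\xi$ is
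regarded as a scalar, the Nichols algebra is written $\cB(V,\xi)$, and the value
of $\tau$ on $Y$ in degree $n$ is
$\tau(Y,n)=\xi^{n(n-1)}\theta_Y\theta_V^{-n}$.

Suppose that $\cC$ is modular. For simple objects put $d_X=\dim X$,
$S_{XY}=\tr(c_{Y,X}c_{X,Y})$ and $\phi_X(Y)=S_{XY}/d_X$. The maps $\phi_X$ are
precisely the characters of the Grothendieck ring, and $\phi_\one=\dim$. The
twists are roots of unity \cite{BK}. The values of the $\phi_X$ are algebraic
integers in the field generated by the twists \cite{NS}.

\subsection{Basic results}

The first lemma is a version of the Casimir argument in the proof of the
Weyl--Kac formula. Its proof uses the rotation operator of Hopf cyclic homology.
Compare also the sheaf theoretic description of $\mathrm{Tor}$ in \cite{KS}.

\begin{lemma}\label{l-Cas}
If a simple object $Y$ occurs in $E_n$, then $\tau(Y)=1$. Its coefficient has
absolute value at most $2^n[V^{\ot n}:Y]$.
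\end{lemma}

\begin{proof}
The second claim follows from $E=\sum_p(1-H)^p$. Put $B=\cB(V)$. Since $E$ is the
Euler characteristic of $\mathrm{Tor}^B(\one,\one)$, it remains to show that
$\tau$ acts trivially on the latter.

For $B$-modules $M,N$ let $a$ denote the action of $V$, and put
$\varrho=c_{M,N}(\tau_M\ot1)$. By naturality and $\tau_V=1$, the map $\varrho$
composed with either summand of
$a_{M\ot N}=a_M\ot1+(1\ot a_N)(c_{V,M}\ot1)$ is a summand of $a_{N\ot M}$, and
\[
\varrho\,a_{M\ot N}=a_{N\ot M}\,(1\ot c_{M,N})(c_{M,V}c_{V,M}\ot1)(1\ot\tau_M\ot1).
\]
Hence $\varrho$ descends to coinvariants. Let $\varepsilon:P\to\one$ be a free
resolution. Then $P\ot P$ is one too, and $\varepsilon\ot1$ and $1\ot\varepsilon$
induce the same isomorphism on the homology of the coinvariants. With Koszul
signs $\varrho$ is a chain map. It satisfies
$(1\ot\varepsilon)\varrho=\varepsilon\ot1$ and
$(\varepsilon\ot1)\varrho=\tau(1\ot\varepsilon)$. So $\varrho$, and then $\tau$,
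induces the identity.
\end{proof}

The next proof combines Radford's trace formula \cite{Ra} with the usual
factorization of the Shapovalov map.

\begin{lemma}\label{l-top}
Let $\cC$ be modular, $V$ simple and $\xi$ a root of unity. Assume that
$B=\cB(V,\xi)$ is finite with top degree $N$.\\
(i) The object $g=B^N$ is invertible, and all zeros of the polynomials
$\phi_X(H)$ have modulus one.\\
(ii) The double braiding $b$ of $g$ and $V$ in $\cC_\xi$ satisfies
$b\,(\xi\theta_V)^2=1$.
\end{lemma}

\begin{proof}
(i) In this part braidings and twists are those of $\cC_\xi$. At first let $g$ be
any simple summand of $B^N$, with inclusion $\iota$ and projection $\pi$. Put
$\omega=\pi\mu$ and $\gamma=(\cS\ot1)\Delta\iota$. Applying $(\cS\ot1)\Delta$ to
the equation $gV=0$ gives
\[
(1\ot\mu)(\gamma\ot1)=(\mu\ot1)(1\ot\gamma)c_{g,B}
\]
on $g\ot V$, hence on $g\ot B$. Therefore $(1\ot\omega)(\gamma\ot1)=c_{g,B}$, and
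$\gamma$ embeds $(B^n)^*\ot g$ into $B^{N-n}$. The case $n=N$ shows that $g=B^N$
is invertible. By comparing lengths, all these embeddings are isomorphisms.

In particular $\mathrm{Hom}(V\ot B^{N-1},g)$ is one dimensional. Thus the product
$V^{\ot N}\to g$ is an eigenvector of the braid $c_{V,V^{\ot N-1}}$, say with
eigenvalue $\kappa$. The $n$-th power of this braid is
$c_{V^{\ot n},V^{\ot N-n}}(\tau\ot1)$. Hence on $B^n\ot B^{N-n}$ one has
$\omega=(\kappa\theta_V)^{-n}\,\omega c(\theta\ot1)$. Identify $B^{N-n}$ with
$(B^n)^*\ot g$. Then the component $\gamma_n:g\to B^n\ot B^{N-n}$ becomes the
coevaluation, and $\omega c$ becomes $b^n\,\mathrm{ev}\,c\ot1_g$. With
$\nu=b/(\kappa\theta_V)$ this yields
\begin{equation}\label{e-tr}
\omega(f\ot1)\gamma_n=\nu^n\tr(f)\qquad(f\in\mathrm{End}\,B^n),
\end{equation}
and the same formula holds for partial traces.

Let $X$ be simple of degree zero and $x\in\CC$. Let $M_x$ act on $X\ot B^n$ as
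$x^nc_{B^n,X}c_{X,B^n}$, and define an endomorphism of $X\ot B$ by
\[
\Sigma=(1\ot\mu)(M_x\ot1)(1\ot(\cS\ot1)\Delta).
\]
By \eqref{e-tr} it acts on $X\ot g$ by the scalar $\phi_X(H)(\nu x)$. The same
formula lifts $\Sigma$ to the tensor algebra. Since $V$ is primitive, on
$X\ot V^{\ot n}$ one gets
\[
\Sigma_n=(1-x\beta_n)(\Sigma_{n-1}\ot1),\qquad
\beta_n=\sigma_1^2\sigma_2\cdots\sigma_n ,
\]
where the $\sigma_i$ are the elementary braids on $n+1$ strands. As $\beta_n^n$
is the full twist, the eigenvalues of $\beta_n$ are roots of unity. So $\Sigma$ is
surjective for $|x|\ne1$, and all zeros of $\phi_X(H)$ have modulus $|\nu|$. The
constant term is $1$ and the leading coefficient $\phi_X(g)$ is a root of unity.
Hence $|\nu|=1$.

(ii) The function $\tau(Y,n)$ is periodic in $n$. On the coefficient of $Y$, the
operator $\tau$ is therefore a linear combination of rotations $t\mapsto\zeta t$,
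and $\tau E=E$ is an identity of rational functions. So it holds termwise for the
expansion $E=g^{-1}t^{-N}(1-V^*t^{-1}+\cdots)$ at infinity. The quotient of the
equations $\tau(g^{-1}\ot V^*,-N-1)=1$ and $\tau(g^{-1},-N)=1$ is the claim.
\end{proof}

\section{An inequality for Hilbert series}\label{s-ineq}

\subsection{Linear relations between units}

Let $\fm(r,u)$ denote the mean value of $\log^+|u|$ on the circle $|t|=r$.

\begin{lemma}\label{l-approx}
Let $0<r<R\le1$, and let $u,P,Q$ be holomorphic on $|t|\le R$. Assume that
$|P|,|Q|\le M$ there, that $Q$ has lowest term $at^w$, and that
$uQ\equiv P\pmod{t^n}$. If $\fm(R,u)\le B$ and $2B\le n(R-r)^2$, then
\[
\fm(r,u)\le\log(3M/|a|)+w\log(1/R)+wB/n .
\]
\end{lemma}

\begin{proof}
Let $h$ be the Poisson integral of $\log^+|u|$ over $|t|=R$. Choose a holomorphic
function $\psi$ with $|\psi|=|t/R|\exp(h/n)$. By the maximum principle
$|uQ-P|\le2M|\psi|^n$. Thus $|Q|\max(1,|u|)\le3M$ on the set
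$\Omega=\{|\psi|<1\}$. Since $|\psi|=1$ on $\partial\Omega$, the subharmonic
function $\log|Q/\psi^w|+\log^+|u|$ is at most $\log 3M$ on $\Omega$. By Harnack's
inequality $\Omega$ contains the circle $|t|=r$. Average over this circle, and use
$|\psi'(0)|\le R^{-1}\exp(B/n)$.
\end{proof}

\begin{thm}\label{t-Borel}
There is an absolute constant $A_0$ with the following property. Let $m\ge2$, and
let $\mathcal O$ be the ring of integers of a number field of degree at most $m$.
Let $f_1,\dots,f_m\in1+t\mathcal O[[t]]$ be rational functions such that no Galois
conjugate $f_i^\sigma$ has a zero or a pole in $|t|<1$. Then for every integer
$x\ge2$ there is a set $Z\subset\{1,\dots,m\}$ containing $1$ such that\\
(a) every relation $\sum_ic_if_i=0$ with $c_i\in\CC$ implies
$\sum_{i\in Z}c_if_i\equiv0\pmod{t^x}$,\\
(b) $\fm(\exp(-1/x),f_i^\sigma/f_j^\sigma)\le A_0m^5\log x$ for all $i,j\in Z$ and
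all $\sigma$.
\end{thm}

\begin{proof}
Let $A_0$ be a large integer and $A=A_0m^5$. The means in (b) increase with $x$ and
are bounded. So $Z=\{1,\dots,m\}$ works for all large $x$. Put
\[
y=(10mxA)^2,\qquad x'=2y^{m+1}.
\]
By descending induction it suffices to construct a set $Z$ for $x$ from a set $Z'$
for $x'$. For $Z'$ the means in (b) are at most $A\log x'\le3mA\log y\le y$.

The rank of the family $(f_i)_{i\in Z'}$ modulo $t^{y^j}$ increases with $j$ and
lies between $1$ and $m$. Hence there is $j$ with $1\le j\le m$ such that the ranks
modulo $t^{\nu'}$ and $t^\nu$ agree, where $\nu'=y^j$ and $\nu=y\nu'$. Every linear
relation modulo $t^{\nu'}$ in this family then holds modulo $t^\nu$. Let $Z$ be the
connected component of $1$ in the matroid of the family modulo $t^{\nu'}$.
Relations split along components, and $x\le\nu'\le x'$. This gives (a).

Any two distinct elements of $Z$ lie in a minimal dependent set. Divide its members
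by the first of the two. This gives series $u_0=1,u_1,\dots,u_l$, where $u=u_1$ is
the quotient to be estimated, and a congruence $\sum c_iu_i\equiv0\pmod{t^\nu}$
with all $c_i\ne0$. Let $D_i$ be the Wronskian of the $u_s$ with $s\ne i$, divided
by their product. These $u_s$ are independent modulo $t^{\nu'}$. So $D_i$ vanishes
to order at most $m\nu'$, and its lowest coefficient $a_i$ belongs to $\mathcal O$.
Inserting the congruence into the Wronskian gives
$c_1uD_0\equiv\pm c_0D_1\pmod{t^{\nu-m}}$. Comparing lowest terms, one obtains
\begin{equation}\label{e-cong}
u\cdot a_1D_0\equiv a_0D_1\pmod{t^{\nu-m}} .
\end{equation}
This holds for all Galois conjugates, as do the following estimates.

Put $R=\exp(-1/\nu)$. The mean of $|\log|u_s||$ on $|t|=\exp(-1/x')$ is at most
$2y$, and this circle has distance at least $1/(4\nu)$ from the disc $|t|\le R$. On
that disc the Schwarz integral formula therefore gives
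$|(\log u_s)^{(p)}|\le4y\,p!\,(4\nu)^{p+1}$ for $p\ge1$. Now $D_i$ is a determinant
of size less than $m$, whose entries $u_s^{(p)}/u_s$ are polynomials of weight $p<m$
in these derivatives. Since $\nu\le y^{m+1}$, it follows that $|D_i|\le L$ on
$|t|\le R$, where $\log L\ll m^3\log y$. By Cauchy's inequality all conjugates of
$a_i$ have modulus at most $3L$. As $a_i$ is a nonzero algebraic integer, they also
have modulus at least $(3L)^{-m}$.

Apply Lemma \ref{l-approx} to \eqref{e-cong}, with $r=\exp(-1/x)$, $B=y$,
$M=3L^2$, $n=\nu-m\ge\nu/2$ and $w\le m\nu'$. Its hypothesis holds because
$R-r\ge1/(4x)$ and $\nu\ge y^2$. One has $w\log(1/R)\le1$ and $wB/n\le2m$. Hence
\[
\fm(r,u)\ll m^4\log y\ll m^4\log(10mA)\log x
\]
with absolute constants. For large $A_0$ this is at most $A\log x$, which proves (b).
\end{proof}

\subsection{Application to Nichols algebras}

\begin{thm}\label{t-ineq}
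Let $\cC$ be a modular category, $V$ a simple object and $\xi$ a root of unity. Let
$e$ be the least common multiple of the orders of $\xi$ and of the twists, and let
$m$ be $e$ times the number of simple objects. If $\cB(V,\xi)$ is finite, then
\[
\bigl|\dim p_n-\xi^{2n}\phi_V(p_n)\bigr|\le7A_0\,m^5\,n\log(2n)
\qquad\text{for all }n\ge1.
\]
\end{thm}

\begin{proof}
Let $\mathcal R$ be the complexified Grothendieck ring tensored with the group
algebra of $\ZZ/e$. It has the basis $(Y,n)$, and $\tau$ acts diagonally on this
basis. Its $m$ characters $(Y,n)\mapsto\zeta^n\phi_X(Y)$, where $\zeta^e=1$,
identify it with $\CC^m$. By Lemma \ref{l-top}(i) the functions
$f_{X,\zeta}(t)=\phi_X(E)(\zeta t)$ satisfy the hypotheses of Theorem
\ref{t-Borel}, since Galois conjugation permutes them. Take $f_{\one,1}$ as the
first function and $x=2n$. Let $z\in\mathcal R$ be the characteristic function of
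the resulting set $Z$.

By Lemma \ref{l-Cas}, any linear form on $\mathcal R$ which vanishes on
$\ker(\tau-1)$ is a relation between the $f_{X,\zeta}$. Property (a) shows that
it also vanishes on $z$ and on $zV$, where $V$ stands for $(V,1)$. Hence
$\tau(z)=z$ and $\tau(zV)=zV$.

Let $\psi$ be the character with $X=V$ and $\zeta=\xi^2$. For every basis element
$Y$ of $\mathcal R$, the trace of $\tau_{Y\ot V}=c^2(\tau_Y\ot1)$ gives
$\dim\tau(YV)=d_V\,\psi(\tau Y)$. Therefore $\psi(z)=\dim z=1$, that is,
$\psi\in Z$. So (b) applies to
\[
u=f_{V,\xi^2}/f_{\one,1},\qquad
\log u=\sum_{j\ge1}\bigl(\dim p_j-\xi^{2j}\phi_V(p_j)\bigr)t^j/j .
\]
The $n$-th coefficient of $\log u$ has modulus at most $4r^{-n}\fm(r,u)$. Take
$r=\exp(-1/2n)$.
\end{proof}

\section{Subsystems of root systems of diagonal type}\label{s-sub}

In this section the base field is any field of characteristic zero. Let $\chi$ be a
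bicharacter on a lattice. The Nichols algebras considered have generators graded by
this lattice and braiding given by $\chi$. The generators have positive height with
respect to some linear form, and only finitely many lie below any given height. By
\cite{Kh,HW} the multigraded Hilbert series is
\begin{equation}\label{e-PBW}
\prod_\beta h_\beta^{m_\beta},\qquad
h_\beta=\sum_{0\le j<N_\beta}z^{j\beta},\qquad m_\beta\ge0 .
\end{equation}
Here $N_\beta$ is the order of $\chi(\beta,\beta)$, and $N_\beta=\infty$ if
$\chi(\beta,\beta)=1$. The multiplicities $m_\beta$ are uniquely determined, and
$\beta$ is a \emph{root} if $m_\beta>0$. Roots are counted with multiplicity. A
single generator yields exactly one root. The roots of the subalgebra generated by
some of the generators are among the roots of the whole algebra. A reflection
replaces one simple root by its negative and keeps all other roots \cite{HW}.

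The following extends the result of \cite{H3} on subsystems to infinite root
systems. The subquotient is the one used in \cite{AAH,AG}, and its Hilbert series is
found by a Harder--Narasimhan argument.

\begin{prop}\label{p-sub}
Let $B$ be a Nichols algebra as above and $L$ a subspace spanned by lattice vectors.
There is a Nichols algebra $B_L$ whose roots are exactly the roots of $B$ in $L$.
\end{prop}

\begin{proof}
Choose a real linear form $\omega$ whose kernel meets the lattice in the points of
$L$. Call $\gamma$ a \emph{left degree} of $x\in B$ if $\Delta x$ has a nonzero
component in $B_\gamma\ot B$. The elements all of whose nonzero left degrees have
$\omega>0$ form a right coideal subalgebra $K$, and $B$ is free over $K$ \cite{Ma}.

Any homogeneous $x$ whose degree has $\omega>0$ lies in $BK^+$. Indeed, choose a left
degree $\gamma$ of $x$ with $\omega(\gamma)$ minimal, and of maximal height among
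these. Write the corresponding component of $\Delta x$ as a shortest sum
$\sum y_a\ot z_a$. By coassociativity $z_a\in K$, and the left degrees of the $y_a$
are left degrees of $x$. Since $\omega(\gamma)\le0$, one has $z_a\in K^+$.
Subtracting $\sum y_az_a$ from $x$ removes the left degree $\gamma$. It creates only
left degrees with larger $\omega$, or with equal $\omega$ and smaller height. After
finitely many steps one reaches zero.

Thus \eqref{e-PBW} is the product of the Hilbert series of $K$ and of a series
supported on $\omega\le0$. Taking logarithms, the former is
$\prod_{\omega(\beta)>0}h_\beta^{m_\beta}$. Now add to $\omega$ an arbitrarily small
positive multiple of the height. It follows that the elements all of whose left
degrees have $\omega\ge0$ form an algebra with Hilbert series
$\prod_{\omega(\beta)\ge0}h_\beta^{m_\beta}$. Its part with $\omega=0$ is a connected
Hopf algebra, if one keeps only the components of $\Delta$ with degrees in $L$. Its
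Hilbert series is $\prod_{\beta\in L}h_\beta^{m_\beta}$.

Finally, pass alternately to the associated graded Hopf algebra for the powers of
the augmentation ideal and for the coradical filtration. The first operation turns
indecomposables into primitives, the second primitives into indecomposables. In each
degree the dimensions of these spaces form a bounded nondecreasing sequence. When it
has become constant up to some height, the Hopf algebra is a Nichols algebra up to
that height. The limit is $B_L$.
\end{proof}

\begin{lemma}\label{l-exp}
Let $a\beta$ and $b\beta$, where $1\le a\le b$, be the two lowest roots on a line.
Put $\gamma=(65a+2b)\beta$. Assume that the order of $\chi(\beta,\beta)$ exceeds a
bound depending only on $a$ and $b$. Then there are integers $1=n_0<n_1<\cdots$ with
$n_{j+1}\le3n_j$ such that
\[
m_{n_j\gamma}\ge2^{n_j},\qquad\chi(n_j\gamma,n_j\gamma)^2\ne1 .
\]
\end{lemma}

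\begin{proof}
The algebra $B_L$ of this line has generators of degrees $a\beta$ and $b\beta$. Grade
the subalgebra generated by these two by $\ZZ^2$. By Lemma \ref{l-Cas} it is free up
to total degree $67$. So the bidegree $(65,2)$ has multiplicity
$\binom{67}{2}/67=33$. Proposition \ref{p-sub} gives a Nichols algebra with $33$
generators of this degree, and $\chi(\gamma,\gamma)^2\ne1$.

Suppose one has $M\ge32$ generators of one degree, with self-braiding $\kappa$ and
$\kappa^2\ne1$. Put $n=2$ if $\kappa^8\ne1$, and $n=3$ otherwise. Then
$\kappa^{n(n-1)}\ne1$ and $\kappa^{2n^2}\ne1$. By Lemma \ref{l-Cas} there is no
multilinear relation among $n$ distinct generators. Hence the sum of their degrees,
in the finest grading, is a root. Take $n$ disjoint sets of $\lfloor M/n\rfloor$
generators, and grade by $\ZZ^n$ accordingly. Proposition \ref{p-sub} for the line
through $(1,\dots,1)$ gives $M'\ge(M/4)^n$ generators with self-braiding
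$\kappa^{n^2}$. Since $M'/16\ge(M/16)^n$, iteration proves the claim.
\end{proof}

Let $v$ be a homomorphism from the multiplicative group of the field to $\mathbb R$.
Put $\langle\beta,\gamma\rangle=\frac12v(\chi(\beta,\gamma)\chi(\gamma,\beta))$, and
consider the following condition, which passes to the algebras $B_L$ and to
reflections.
\begin{equation}\tag{A}
\text{Every line on which $\langle\cdot,\cdot\rangle$ is nonzero contains at most one root.}
\end{equation}

\begin{lemma}\label{l-refl}
Assume (A). Let $x,x'$ be two of the generators, of degrees $\gamma,\gamma'$, and
suppose that $\langle\gamma,\gamma\rangle$ and $\langle\gamma,\gamma'\rangle$ are not
both zero. Then $(\ad x)^n(x')=0$ for some $n$. In particular, if
$\langle\gamma,\gamma\rangle\ne0$, then
$\chi(\gamma,\gamma)^a\chi(\gamma,\gamma')\chi(\gamma',\gamma)=1$ for an integer
$a\ge0$, and $2\langle\gamma,\gamma'\rangle=-a\langle\gamma,\gamma\rangle$.
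\end{lemma}

\begin{proof}
Grade the subalgebra generated by $x,x'$ by $\ZZ^2$, with variables $s,t$. If the
claim fails, then $h_{(1,0)}=1/(1-s)$ and every $(n,1)$ is a root of multiplicity one.
The coefficient of $t^2$ in the inverse Hilbert series is then
\[
(1-s)\Bigl(\sum_{0\le i<j}s^{i+j}+\sum_{N_{(i,1)}=2}s^{2i}-\sum_nm_{(n,2)}s^n\Bigr).
\]
In bidegree $(n,2)$ one has $v(\tau)=(n^2-n)\langle\gamma,\gamma\rangle
+4n\langle\gamma,\gamma'\rangle+2\langle\gamma',\gamma'\rangle$, which is nonzero for
large $n$. By Lemma \ref{l-Cas} the above coefficient is a polynomial. Therefore
$m_{(n,2)}\ge n/2-O(1)$. But $n\gamma+2\gamma'$ is anisotropic for large $n$, which
contradicts (A). The last assertion is the usual criterion for $(\ad x)^n(x')=0$
when $\chi(\gamma,\gamma)$ is not a root of unity \cite{Ro}.
\end{proof}

Let $\Phi$ be an irreducible root system with simple roots
$\alpha_1,\dots,\alpha_r$, Weyl group $W$, longest element $w_0$ and invariant scalar
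product $(\cdot,\cdot)$. Let $\lambda\ne0$ be a dominant integral weight. Adjoin a
basis vector $\alpha_0$. For $\beta=\sum_{i=0}^rn_i\alpha_i$ put $\deg\beta=n_0$ and
$\bar\beta=n_0w_0\lambda+\sum_{i\ge1}n_i\alpha_i$. Consider the Nichols algebra with
one generator in each degree $\alpha_i$ and bicharacter
\begin{equation}\label{e-chi}
\chi(\beta,\gamma)=q^{(\bar\beta,\bar\gamma)}\,\xi^{\deg\beta\,\deg\gamma}.
\end{equation}
The reflections at $\alpha_1,\dots,\alpha_r$ show that the multiplicities of the roots
with $\deg\beta\ge1$ are $W$-invariant.

\begin{prop}\label{p-fin}
Assume that $v(q)=1$ and $v(\xi)\ne0$, and that (A) holds for \eqref{e-chi}. Then the
root system is finite.
\end{prop}

\begin{proof}
The form $\langle\beta,\gamma\rangle=(\bar\beta,\bar\gamma)+v(\xi)\deg\beta\deg\gamma$
is nondegenerate.

Suppose first that $\langle\alpha_0,\alpha_0\rangle\ne0$. By Lemma \ref{l-refl} the
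braiding is of Cartan type. Its Cartan matrix is indecomposable, symmetrized by the
form, and not affine. If it is of finite type, the claim holds by \cite{HW}. Let it be
indefinite. The inverse Hilbert series is anti-invariant under the shifted action of
the Weyl group of this matrix. By Lemma \ref{l-Cas} it is supported on the Casimir
quadric. As in \cite[\S10.4]{Kac}, it is therefore the Weyl--Kac denominator. On
anisotropic lines $h_\beta=1/(1-z^\beta)$, so there the $m_\beta$ are the root
multiplicities of the Kac--Moody algebra. This algebra has a root of negative norm all
of whose positive multiples are roots \cite[\S\S5.5--5.6]{Kac}, contrary to (A).

Now let $\langle\alpha_0,\alpha_0\rangle=0$, that is, $v(\xi)=-|\lambda|^2$. Let
$\beta$ be a root with $\deg\beta\ge1$. Moving $\bar\beta$ into the antidominant
chamber, one gets $|\bar\beta|\le|\lambda|\deg\beta$, with equality only for the roots
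in $W\alpha_0$. These have multiplicity one. All other roots with $\deg\beta\ge1$ have
negative norm.

Take a root $\beta$ of negative norm, and let $L$ be the plane spanned by $\alpha_0$
and $\beta$. Then $\langle\alpha_0,\beta\rangle<0$, so $L$ is nondegenerate. The
algebra $B_L$ has a generator of degree $\alpha_0$. By Lemma \ref{l-refl} it has no
generator of negative norm. So its generators have degrees in the finite set
$\Phi^+\cup W\alpha_0$, and there are only finitely many such planes.

The plane $L$ contains at most one $\alpha\in\Phi^+$, and at most one
$\alpha_0'\in W\alpha_0$ other than $\alpha_0$. If it contains both, then
$\alpha_0'=s_\alpha\alpha_0$ is a root of the subalgebra generated in degrees $\alpha$
and $\alpha_0$, and so is not the degree of a generator. Thus $B_L$ has two generators.
By Lemma \ref{l-refl} it admits all reflections.

Suppose that $B_L$ has infinitely many roots. Then alternating reflections produce an
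infinite sequence of pairwise non-proportional roots, in which consecutive terms form,
up to sign, the basis of a reflected algebra. At most two terms are isotropic. So some
reflected algebra has two anisotropic simple roots, and is of Cartan type by Lemma
\ref{l-refl}. Its reflections are isometries, so all reflected algebras have anisotropic
simple roots. This fails for $B_L$. Hence each of the finitely many planes contains
finitely many roots.
\end{proof}

\section{Nichols algebras in Verlinde categories}\label{s-Ver}

Let $\g$ be a simple Lie algebra of rank $r$ with root system $\Phi$, the long roots
having squared length $2$. Let $k$ be a positive integer. Put $\ell=k+h^\vee$ and
$q^x=\exp(\pi ix/\ell)$, and let $U$ be Lusztig's quantum group at $q$. The modular
category $\cC=\cC(\g,k)$ is the quotient of the category of tilting $U$-modules by the
negligible morphisms \cite{BK}. Its simple objects $L(\lambda)$ correspond to the
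weights in the alcove of level $k$. They have positive dimension and twist
$q^{(\lambda,\lambda+2\rho)}$. For large $k$ the invertible objects correspond to the
special vertices of the alcove. They act on it by isometries. Call $\lambda$
\emph{reduced} if no special vertex is closer to $\lambda$ than $0$.

Consider objects $V=\bigoplus_{j\in J}L(\lambda_j)$ of $\cC_\xi$, where $\xi$ takes
values in roots of unity. This covers all objects of $\cC\boxtimes\mathcal P$ for
pointed braided fusion categories $\mathcal P$, since the pullback of $\mathcal P$ to a
free abelian group is given by a bicharacter. Tensoring a summand with an invertible
object of $\cC$ alters the braid representations only by a change of $\xi$. So one may
assume that all $\lambda_j$ are reduced.

Extend \eqref{e-chi} to $\ZZ^r\oplus\ZZ^J$ by putting $\bar\alpha_j=w_0\lambda_j$ for
$j\in J$ and
\[
\chi(\beta,\gamma)=q^{(\bar\beta,\bar\gamma)}\,\xi(\deg\beta,\deg\gamma),
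\]
where $\deg$ is the projection to $\ZZ^J$. Let $\cB(\chi)$ be the corresponding Nichols
algebra of diagonal type, of rank $r+|J|$.

\begin{thm}\label{t-main}
There is a number $k_0$, depending only on $\g$, such that the following are equivalent
for all $k\ge k_0$, all $J$ and $\xi$, and all reduced $\lambda_j$.\\
(i) The Nichols algebra of $V=\bigoplus_jL(\lambda_j)$ in $\cC(\g,k)_\xi$ is finite.\\
(ii) $\cB(\chi)$ is finite dimensional. That is, no vertex of the generalized Dynkin
diagram of $\chi$ is labeled by $1$, and each connected component with more than one
vertex appears in the list of \cite{H}.
\end{thm}

For large $\ell$ the component containing the diagram of $\g$ can only occur in a row of
\cite{H} with a continuous parameter. Reading off these rows gives the following.

\begin{cor}
Let $k$ be large and $\lambda\ne0$ reduced, and put $q_0=\xi q^{(\lambda,\lambda)}$. Then
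$\cB(L(\lambda),\xi)$ is finite if and only if $(\g,\lambda,q_0)$ appears in Table 1, up
to diagram automorphisms. In particular, in types $E_8$ and $F_4$ every object with
finite Nichols algebra is a sum of invertible objects.
\end{cor}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
$\g$ & $\lambda$ & condition on $q_0$, and type of $\chi$\\ \hline\hline
$A_r$ & $\omega_1$ & $q^2$: $A_{r+1}$;\quad $\pm q$: $B_{r+1}$;\quad $-1$: $\mathfrak{sl}(r+1|1)$\\
$A_1$ & $\omega_1$ & $q_0^3=q^2$: $G_2$;\quad $q_0\in R_3$: $\mathfrak{br}(2,a)$\\
$A_r$ & $2\omega_1$ & $q^4$: $C_{r+1}$;\quad $-1$, if $r=1$: $\mathfrak{osp}(3|2)$\\
$A_1$ & $3\omega_1$ & $q^6$: $G_2$\\
$A_r$, $r\ge3$ & $\omega_2$ & $q^2$: $D_{r+1}$;\quad $-1$, if $r=3$: $\mathfrak{osp}(6|2)$\\
$A_5,A_6,A_7$ & $\omega_3$ & $q^2$: $E_{r+1}$\\ \hline
$B_r$, $r\ge2$ & $\omega_1$ & $q^2$: $B_{r+1}$;\quad $-1$: $\mathfrak{osp}(2r+1|2)$\\
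$B_3$ & $\omega_3$ & $q$: $F_4$;\quad $-1$: $F(4)$\\
$C_r$, $r\ge2$ & $\omega_1$ & $q$: $C_{r+1}$;\quad $-1$: $\mathfrak{osp}(2|2r)$\\
$C_3$ & $\omega_3$ & $q^2$: $F_4$\\
$D_r$, $r\ge4$ & $\omega_1$ & $q^2$: $D_{r+1}$;\quad $-1$: $\mathfrak{osp}(2r|2)$\\
$D_5,D_6,D_7$ & $\omega_r$ & $q^2$: $E_{r+1}$\\ \hline
$E_6,E_7$ & $\omega_r$ & $q^2$: $E_{r+1}$\\
$G_2$ & $\omega_1$ & $-1$: $G(3)$
\end{tabular}
\caption{Non-invertible simple objects with finite Nichols algebra (Bourbaki numbering)}
\end{table}

The rest of the paper proves Theorem \ref{t-main}. Constants may depend on $\g$, and $k$
is large.

Write $\widetilde V$ for $\bigoplus_jL(\lambda_j)$ regarded as a graded $U$-module, and
hence as a braided vector space. Let $\cB_\g\subset\cB(\chi)$ be generated by the first
$r$ generators. This is the positive part of the small quantum group. The modules
$L(\lambda_j)$ remain simple over the small quantum group, and the $R$-matrix identifies
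them with the Yetter--Drinfeld modules $\ad\cB_\g(x_j)$. By \cite[Proposition 22]{Ro} and
\cite[\S2]{AA},
\begin{equation}\label{e-bos}
\cB(\chi)\cong\cB(\widetilde V)\,\#\,\cB_\g .
\end{equation}
If a symmetrizer vanishes on $\widetilde V^{\ot n}$, then it vanishes in $\cC_\xi$. So
(ii) implies (i).

For a simple object $X$, let $\delta(X)$ be $1$ plus the distance from its highest weight
to the nearest special vertex. The product formula for $d_X$ gives
$\delta(X)\ll d_X\ll\delta(X)^{|\Phi^+|}$, and $\dim\cC\asymp\ell^{\dim\g}$.

\begin{lemma}\label{l-S}
(i) There is $\epsilon>0$ such that
$|S_{XY}|/(d_Xd_Y)\ll(\delta(X)\delta(Y)/\ell)^{-\epsilon}$.\\
(ii) If $\delta(X)\ge\sqrt\ell/\log^2\ell$, then $1-|S_{XX}|/d_X^2\gg\log^{-8}\ell$.
\end{lemma}

\begin{proof}
Let $x,y$ be the highest weights shifted by $\rho$. They lie in the open simplex given by
$0<(x,\alpha)<\ell$ for $\alpha\in\Phi^+$. Put
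\[
F(x,y)=\sum_{w\in W}\det(w)\,q^{2(x,wy)},\qquad
[x]_\alpha=\ell\,|\sin(\pi(x,\alpha)/\ell)|\gg1 .
\]
Then $|F(x,\rho)|=\prod_{\alpha>0}2[x]_\alpha/\ell$, and the quotient in (i) is
\begin{equation}\label{e-quot}
\left|\frac{F(x,y)F(\rho,\rho)}{F(x,\rho)F(\rho,y)}\right|\le1 .
\end{equation}
Let $x_0$ be a vertex of the simplex at which $x$ has the largest barycentric coordinate.
Put $\Phi_0=\{\alpha\in\Phi:(x_0,\alpha)\in\ell\ZZ\}$. Then
$[x]_\alpha\asymp|(x-x_0,\alpha)|$ for $\alpha\in\Phi_0$, and $[x]_\alpha\asymp\ell$
otherwise. The Weyl group of $\Phi_0$ fixes $x_0$ modulo $\ell$ times the coroot lattice,
and $x-x_0$ is regular and integral for $\Phi_0$. Sum over the cosets of this group, and
use Weyl's character and dimension formulas for $\Phi_0$. This gives
\[
|F(x,y)|\ll\max_w\prod_{\alpha\in\Phi_0^+}[x]_\alpha[wy]_\alpha/\ell .
\]
Hence \eqref{e-quot} is
$\ll\max_w\prod_{\alpha\in\Phi^+\setminus\Phi_0}[wy]_\alpha^{-1}$. If $x_0$ is not special,
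then $\Phi\setminus\Phi_0$ generates the root lattice. So one of these factors is
$\ll1/\delta(Y)$, and (i) follows.

By symmetry it remains to treat the case where the vertices of both $x$ and $y$ are
special. After tensoring with invertible objects, both are $0$. By Harish-Chandra's formula
one may replace $F$ in \eqref{e-quot} by the integral
\[
I(x,y)=\int_Gq^{2(x,\mathrm{Ad}(g)y)}\,dg
\]
over the compact simply connected group $G$. Here $I(x,\rho)\asymp1$ and
$I(x,\rho)=1+O(|x|^2/\ell^2)$. For unit vectors $x,y$ the phases $(x,\mathrm{Ad}(g)y)$ form
a compact family of nonconstant analytic functions. Van der Corput's lemma
\cite[VIII, \S2.2]{St} therefore gives $|I(x,y)|\ll(|x||y|/\ell)^{-\epsilon}$. This proves (i).

If $\delta(X)^2/\ell$ is large, then (ii) follows from (i). Otherwise one may assume that
$s=|x|^2/\ell$ is bounded. Then $1-|I(x,x)|\gg s^2$, because the normalized phases are
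bounded and their variance is bounded below. This dominates the error $O(|x|^2/\ell^2)$.
\end{proof}

\begin{prop}\label{p-simple}
Let $k$ be large and $\lambda\ne0$ reduced. If $\cB(L(\lambda),\xi)$ is finite, then the
bicharacter \eqref{e-chi} has a finite root system.
\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\ell\to\infty$. Write
$V=L(\lambda)$, $d=d_V\ge\sqrt2$ and $\delta=\delta(V)$. Let $e$ be as in Theorem
\ref{t-ineq}, and put
\[
b_n=\dim p_n-\xi^{2n}\phi_V(p_n).
\]
All claims below hold for large $\ell$, and $C$ denotes various constants.

Step 1. \textit{One has $e\le\ell^3$, and hence $|b_n|\le\ell^Cn\log(2n)$.}
The twists have a common order $e_0\ll\ell$. If $\tau(Y,j)=1$, then $e$ divides $j(j-1)e_0$.
Assume that $e>\ell^3$, and put $n=\lfloor\sqrt{e/e_0}\rfloor\gg e^{1/3}$. By Lemma
\ref{l-Cas}, $E\equiv1-Vt\pmod{t^{n+1}}$. So $b_j=d^j-a^j$ for $j\le n$, where
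$a=\xi^2S_{VV}/d$. In the formula
\[
d(d-a)=\sum_Y[V^{\ot2}:Y]\,d_Y\,(1-\tau(Y,2))
\]
all $\tau(Y,2)$ are $e$-th roots of unity different from $1$. Taking real parts gives
$|d-a|\gg d/e^2$. Thus $|b_n-ab_{n-1}|=d^{n-1}|d-a|\gg d^n/e^2$. Theorem \ref{t-ineq} bounds
the left hand side by $de^C$, which is a contradiction. The bound on $b_n$ now follows from
Theorem \ref{t-ineq}, since $\cC$ has $O(\ell^r)$ simple objects.

Step 2. \textit{One has $\delta\le\sqrt\ell/\log^2\ell$.}
Assume the contrary along a subsequence. Fix $n>\dim\g/\epsilon$. In this step constants may
depend on $n$. By the Verlinde formula and Lemma \ref{l-S}(i),
\[
\frac{[V^{\ot n}:Y]}{d^n\,d_Y}\le\sum_X\frac{d_X^2}{\dim\cC}
\Bigl|\frac{S_{XV}}{d_Xd}\Bigr|^n\ll\ell^{-\dim\g}(\ell/\delta)^{\dim\g}.
\]
The summands of $V^{\ot n}$ have highest weights of length at most $n|\lambda|$. So each of
them satisfies $[V^{\ot n}:Y]\,d_Y/d^n\ll\delta^{-r}$.

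Let $\alpha$ be a long root. The twist of $L(\mu+j\alpha)$ is a constant times
$q^{2(j^2+j(\mu+\rho,\alpha))}$. If three values $j_1,j_2,j_3$ give the same twist, then
$\ell$ divides $(j_1-j_2)(j_1-j_3)(j_2-j_3)$. Hence only $O(\delta^r\ell^{-1/3})$ of the above
weights have a prescribed twist.

Put $F(u)=\dim E(u/d)$ and $G(u)=\phi_V(E)(\xi^2u/d)$. By Lemma \ref{l-Cas} their $n$-th
coefficients have modulus at most $2^n$ for all $n$, and are $O(\ell^{-1/3})$ for each fixed
$n>\dim\g/\epsilon$. Further,
\[
\log(G/F)=\sum_nb_nu^n/(nd^n).
\]
By Step 1 and $d\gg\delta$, the $n$-th coefficient of this series is also $O(\ell^{-1/3})$ for
each fixed large $n$. Let $\bar F,\bar G,P$ be the truncations of $F,G,\log(G/F)$ at a fixed
large degree. They have bounded coefficients and $\bar F(0)=\bar G(0)=1$. All coefficients of
the polynomial
\[
\bar G'\bar F-\bar F'\bar G-P'\bar F\bar G
\]
are $O(\ell^{-1/3})$. If such a polynomial vanishes exactly, then $P'=0$ by comparison of
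degrees. The \L ojasiewicz inequality therefore gives $|P'(0)|\ll\ell^{-\epsilon'}$ for some
$\epsilon'>0$. But $P'(0)=1-\xi^2S_{VV}/d^2$, contrary to Lemma \ref{l-S}(ii).

Step 3. Call a root $\beta$ of $\chi$ \emph{neutral} if $\bar\beta=0$ and
$\xi^{2\deg\beta}=1$. Let $M_n$ be the number of non-neutral roots with $\deg\beta=n$.
\textit{Then $\log(1+M_n)\ll\log\ell\,\log(2n)$ for $1\le n\le\log^2\ell$.}

By Step 2, in this range all highest weights of $\widetilde V^{\ot n}$ lie in the alcove. So
$\cB(V)$ and $\cB(\widetilde V)$ agree in these degrees. By \eqref{e-bos}, $p_n$ can be
computed from the factors of \eqref{e-PBW} with $\deg\beta\ge1$. Put
\[
L_n(\eta)=\sum_{\deg\beta=n}m_\beta\,q^{2(\bar\beta,\eta)},\qquad
\Lambda_n=|L_n(\rho)-\xi^{2n}L_n(\lambda+\rho)| .
\]
The maps $\dim$ and $\phi_V$ evaluate characters at $q^{2\rho}$ and $q^{2(\lambda+\rho)}$. A
root whose degree is a proper divisor of $n$ contributes at most $2n$ to $|b_n|$, and nothing
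if it is neutral. Hence
\begin{equation}\label{e-rec}
\Lambda_n\le\ell^C+2\sum_{j\le n/2}M_j .
\end{equation}
Let $\Sigma_0=\sum m_\beta$ and $\Sigma_2=\sum m_\beta|\bar\beta|^2$, both sums taken over
$\deg\beta=n$. For $\eta\in\{\rho,\lambda+\rho\}$ Step 2 gives $|\bar\beta||\eta|/\ell\to0$.
Taylor expansion and $W$-invariance yield
\[
L_n(\eta)=\Sigma_0-\frac{2\pi^2|\eta|^2}{r\ell^2}\,\Sigma_2\,(1+o(1)).
\]
Since $|\lambda+\rho|/|\rho|$ is bounded away from $1$, it follows that
\[
\Lambda_n\ge|L_n(\rho)|-|L_n(\lambda+\rho)|\gg\Sigma_2/\ell^2,\qquad
\Sigma_0\,|1-\xi^{2n}|\le\Lambda_n+O(\Sigma_2).
\]
By Step 1, $|1-\xi^{2n}|$ is zero or $\gg\ell^{-3}$. Thus $M_n\ll\ell^5\Lambda_n$. Now
\eqref{e-rec} gives $1+M_n\le\ell^C(1+\max_{j\le n/2}M_j)$, and the claim follows by induction.

Step 4. \textit{Conclusion.}
Fix a nonprincipal ultrafilter on the sequence. The bicharacters $\chi$ define a bicharacter
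$\chi_\infty$ with values in the ultrapower of $\CC$, where $q$ is not a root of unity. Ranks of
symmetrizers are decided by polynomial equations. So each single root multiplicity of
$\chi_\infty$ equals that of $\chi$ for almost all members of the sequence.

Condition (A) holds for $\chi_\infty$ and every $v$. Otherwise some anisotropic line contains
two roots, and necessarily $\deg\ne0$ on it. Lemma \ref{l-exp} then applies to almost all
$\chi$, with a fixed $\gamma$. Choose $j$ such that $n=n_j\deg\gamma$ lies between
$\frac13\log^2\ell$ and $\log^2\ell$. The root $n_j\gamma$ is not neutral, because the square of
its self-braiding is not $1$. So $\log M_n\gg\log^2\ell$, contrary to Step 3.

Apply Lemma \ref{l-refl} to $\gamma=\alpha_i$ and $\gamma'=\alpha_0$ for $1\le i\le r$, with
$v(q)=1$. It shows that $\lambda$ is the same for almost all members. If the limit of $\xi$
were a root of unity, Lemma \ref{l-top}(ii) would bound the order of
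$\theta_V=q^{(\lambda,\lambda+2\rho)}$, since the number of invertible objects is bounded. This
is impossible for fixed $\lambda\ne0$. Hence there is $v$ with $v(q)=1$ and $v(\xi)\ne0$.

By Proposition \ref{p-fin}, $\chi_\infty$ has a finite root system. Its Weyl groupoid is
described by finitely many Cartan integers, and almost all $\chi$ have the same ones. So almost
all $\chi$ have a finite root system, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
It remains to deduce (ii) from (i). By the rank two classification \cite[Table 1]{H3}, the Cartan
integers at a vertex whose label has large order are at least $-3$. Together with Proposition
\ref{p-simple} and \eqref{e-bos} this gives a constant $D$ with the following property for large $k$.
\begin{itemize}
\item[($*$)] Let $\lambda$ be reduced, and let $L(\lambda)$, placed in any degree, have a finite
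Nichols algebra in $\cC_\xi$. Then $|\lambda|\le D$, and its Nichols algebra as a graded
$U$-module is finite dimensional.
\end{itemize}
(For $\lambda=0$ the two Nichols algebras coincide.) Enlarge $k$ so that all dominant weights of
length at most $3D$ lie in the alcove and are reduced. Call an object \emph{small} if its highest
weights have length at most $D$. Tensor products of up to three small objects, and morphisms
between them, are the same in $\cC_\xi$ and in the category of graded $U$-modules.

The following results of \cite{Li}, which extend \cite{AHS}, hold in both categories. Let $M$ be a
tuple of simple objects, and fix $j$. Assume that for each $i\ne j$ the objects
$X_n=(\ad M_j)^n(M_i)$ vanish for large $n$. Let $R_jM$ be the tuple consisting of $M_j^*$ and of
the last nonzero $X_n$ for each $i$. Then its members are simple, and for some object $K$
\begin{equation}\label{e-refl}
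\cB(M)\cong K\ot\cB(M_j),\qquad\cB(R_jM)\cong K\ot\cB(M_j^*).
\end{equation}

Let $M$ be a tuple of small simple objects of $\cC_\xi$ with $\cB(M)$ finite. One has
\[
\Delta(X_n)\subset X_n\ot1+\sum_{a\le n}\cB^{n-a}(M_j)\ot X_a .
\]
On the subalgebra generated by $X_n$, keep only those components of $\Delta$ whose degrees are
multiples of that of $X_n$. This makes it a finite bialgebra generated by the primitive object
$X_n$. Hence $\cB(X_n)$ is finite. Since $X_n$ is a quotient of $M_j\ot X_{n-1}$, induction and
($*$) show that all $X_n$ are small.

The component $\Delta':X_n\to M_j\ot X_{n-1}$ of the coproduct is injective for $n\ge1$. Its
composite with $\ad:M_j\ot X_{n-1}\to X_n$ is
\[
1-c_{X_{n-1},M_j}c_{M_j,X_{n-1}}+(1\ot\ad)(c_{M_j,M_j}\ot1)(1\ot\Delta'),
\]
where the last term is absent for $n=1$; compare \cite[Chapter 13]{HS}. So $X_n$ is the image of
this map, and the recursion involves at most three small factors. Therefore the $X_n$ are the same
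in both categories, and so is $R_jM$. The tuple $R_jM$ is again small, and its Nichols algebra in
$\cC_\xi$ is finite by \eqref{e-refl}.

Now start with $M=(L(\lambda_j))_{j\in J}$, which is small by ($*$). Let $\omega$ be the sum of the
coordinates on $\ZZ^J$. As long as some member of the tuple has a degree with $\omega>0$, reflect at
this member. By \eqref{e-refl} each step lowers the maximum of $\omega$ on the Nichols algebra in
$\cC_\xi$, which is a nonnegative integer. So one arrives at a tuple all of whose members have
$\omega\le0$.

Follow these reflections backwards in the category of graded $U$-modules. On the last Nichols
algebra $\omega$ is bounded above. By ($*$) the factors $\cB(M_j)$ in \eqref{e-refl} are finite
dimensional, so $\omega$ stays bounded above at each step. Thus the degree is bounded on
$\cB(\widetilde V)$. By \eqref{e-bos}, $\cB(\chi)$ is finite dimensional.
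\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AA} N. Andruskiewitsch, I. Angiono, On Nichols algebras over basic Hopf algebras, arXiv:1802.00316.
\bibitem{AAH} N. Andruskiewitsch, I. Angiono, I. Heckenberger, On finite GK-dimensional Nichols algebras of diagonal type, Contemp. Math. 728 (2019).
\bibitem{AHS} N. Andruskiewitsch, I. Heckenberger, H.-J. Schneider, The Nichols algebra of a semisimple Yetter--Drinfeld module, Amer. J. Math. 132 (2010).
\bibitem{AS} N. Andruskiewitsch, H.-J. Schneider, Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$, J. Algebra 209 (1998).
\bibitem{AG} I. Angiono, A. Garc\'ia Iglesias, Finite GK-dimensional Nichols algebras of diagonal type and finite root systems, preprint (2022).
\bibitem{BK} B. Bakalov, A. Kirillov, Lectures on tensor categories and modular functors, AMS, 2001.
\bibitem{CE} W. Cherry, A. Eremenko, Landau's theorem for holomorphic curves in projective space and the Kobayashi metric on hyperplane complements, arXiv:math/0607743.
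\bibitem{CL} T. Creutzig, S. Lentner, Affine $\mathfrak{sl}_2$ at admissible levels and quantum $\mathfrak{sl}_{2|1}$, arXiv:2609.12895.
\bibitem{H3} I. Heckenberger, Classification of arithmetic root systems of rank 3, arXiv preprint (2005).
\bibitem{HW} I. Heckenberger, The Weyl groupoid of a Nichols algebra of diagonal type, Invent. Math. 164 (2006).
\bibitem{H} I. Heckenberger, Classification of arithmetic root systems, Adv. Math. 220 (2009).
\bibitem{HS} I. Heckenberger, H.-J. Schneider, Hopf algebras and root systems, AMS, 2020.
\bibitem{Kac} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge, 1990.
\bibitem{KS} M. Kapranov, V. Schechtman, Shuffle algebras and perverse sheaves, Pure Appl. Math. Q. 16 (2020).
\bibitem{Kh} V. Kharchenko, A quantum analog of the Poincar\'e--Birkhoff--Witt theorem, Algebra and Logic 38 (1999).
\bibitem{La} S. Lang, Introduction to complex hyperbolic spaces, Springer, 1987.
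\bibitem{Le} S. Lentner, Lecture notes on Nichols algebras, arXiv:2602.00651.
\bibitem{Li} B. Li, Reflections of Nichols algebras in braided monoidal categories, arXiv:2611.08900.
\bibitem{Ma} A. Masuoka, On Hopf algebras with cocommutative coradicals, J. Algebra 144 (1991).
\bibitem{Me} E. Meir, Geometric perspective on Nichols algebras, arXiv:1907.11490.
\bibitem{NS} S.-H. Ng, P. Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, Comm. Math. Phys. 300 (2010).
\bibitem{Ra} D. Radford, The trace function and Hopf algebras, J. Algebra 163 (1994).
\bibitem{Ro} M. Rosso, Quantum groups and quantum shuffles, Invent. Math. 133 (1998).
\bibitem{St} E. Stein, Harmonic analysis, Princeton, 1993.
\end{thebibliography}

\end{document}
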